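\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\PG}{PG}

\title[Clique Partitions of Complements of Sparse Graphs]
{An $n\log\log n$ Bound for Clique Partitions\\
of Complements of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In 2008, Cavers and Verstra\"ete proved that the edges of the complement of an $n$-vertex forest can be partitioned into $O(n\log n)$ cliques. We lower this bound and extend it to a larger class of graphs. For every $\varepsilon>0$, every $n$-vertex graph $G$ of maximum average degree at most $4-\varepsilon$ satisfies
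\[
  \cp(\overline G)=O_\varepsilon(n\log\log n).
\]
This covers all forests, all cubic graphs, and all planar graphs of girth at least five. It has the same order as the best known bound for a perfect matching. We also show that a translation-invariant clique partition of the complement of a perfect matching on $\F_2^N$ has at least $(1-o(1))\,n\log_2\log_2n$ cliques, where $n=2^N$. Whether the factor $\log\log n$ is needed for unrestricted partitions is not decided here.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of de Bruijn and Erd\H{o}s~\cite{deBruijnErdos1948} says that a partition of the edges of $K_n$ into two or more cliques uses at least $n$ cliques. One may ask how many are needed once a sparse graph has been removed from $K_n$. Orlin~\cite{Orlin1977} raised this problem for a perfect matching. Gregory, McGuinness and Wallis~\cite{GregoryEtAl1986} showed that the answer in that case lies between $n$ and $O(n\log\log n)$ for $n\geq8$, and conjectured that it is asymptotic to $n$. Wallis~\cite{Wallis1985} obtained an upper bound of the same order for a Hamiltonian cycle. For an arbitrary forest $F$, Cavers and Verstra\"ete~\cite{CaversVerstraete2008} proved
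\begin{equation}\label{eq:CV}
  \cp(\overline F)=O(n\log n)
\end{equation}
and conjectured that some forests need a superlinear number of cliques. For general graphs of bounded degree, their bound is $O(n^{3/2}\log^2n)$, subject to the existence of certain Steiner systems.

We replace $\log n$ by $\log\log n$ in \eqref{eq:CV}. The same bound holds for every graph whose maximum average degree stays a fixed amount below four, with no condition on the maximum degree. As in the papers above, the vertices are placed in a projective plane, and each line containing a forbidden pair is replaced by smaller cliques covering its remaining pairs. The main step is a placement that gathers all forbidden pairs on $O(\sqrt n)$ lines. The cost of each round of replacement is then charged to the edges of the removed graph, so that constant factors do not accumulate from round to round.

These results fall short of settling either conjecture. We do prove that the conjecture of Gregory, McGuinness and Wallis fails for partitions invariant under the translations of a binary vector space.

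Section~\ref{sec:preliminaries} fixes notation and states the two theorems. Section~\ref{sec:construction} carries out one round of the construction, and Section~\ref{sec:iteration} iterates it. The lower bound is proved in Section~\ref{sec:invariant}.

\section{Clique partitions and the main results}\label{sec:preliminaries}

All graphs are finite and simple. We write $\overline G$ for the complement of $G$, and $G[S]$ for the subgraph induced on $S$. Logarithms are to base two. The \emph{maximum average degree} of $G$ is
\[
  \mad(G)=\max_{\varnothing\neq S\subseteq V(G)}\frac{2\card{E(G[S])}}{\card S}.
\]

\begin{definition}\label{def:cp}
A \emph{clique partition} of a graph is a family of cliques, each with at least two vertices, such that every edge lies in exactly one of them. The least size of a clique partition of $G$ is denoted by $\cp(G)$.
\end{definition}

Thus a clique partition of $\overline G$ covers each edge of $G$ zero times and every other pair of vertices once.

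\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every graph $G$ with $n\geq4$ vertices, $e$ edges and $\mad(G)\leq4-\varepsilon$ satisfies
\[
  \cp(\overline G)\leq C_\varepsilon\,(n+e\log\log n).
\]
In particular, $\cp(\overline G)=O(n\log\log n)$ if $G$ is a forest, a graph of maximum degree at most three, or a planar graph of girth at least five.
\end{theorem}

The three classes have maximum average degree at most $2$, $3$ and $10/3$, respectively, so the last sentence follows from the displayed bound.

\begin{theorem}\label{thm:invariant}
Let $n=2^N$, let $u\in\F_2^N$ be nonzero, and let $M$ be the perfect matching on $\F_2^N$ with edges $\{x,x+u\}$. Every clique partition of $\overline M$ that is invariant under all translations has at least
\[
  (1-o(1))\,n\log\log n
\]
cliques as $N\to\infty$. If $N$ is a power of two, there is such a partition with exactly $n\log\log n$ cliques.
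\end{theorem}

\section{The construction in a projective plane}\label{sec:construction}

\subsection{Replacing lines}

For a prime $q$, the projective plane $\PG(2,q)$ has $q^2+q+1$ points and equally many lines. Each line has $q+1$ points, and each point is on $q+1$ lines. A \emph{placement} of a graph $G$ is an injection of $V(G)$ into the point set. We identify each vertex with its image and write $G_\ell=G[V(G)\cap\ell]$ for a line $\ell$.

\begin{lemma}[Line replacement]\label{lem:replacement}
Let $G$ be placed in $\PG(2,q)$, and let $G'$ be obtained from $G$ by deleting $j$ edges. Let $\Dcal$ be a set of lines that includes every line $\ell$ for which $G'_\ell$ has an edge. Then
\[
  \cp(\overline G)\leq q^2+q+1+jq+\sum_{\ell\in\Dcal}\cp\bigl(\overline{G'_\ell}\bigr).
\]
\end{lemma}

\begin{proof}
Every pair of vertices lies on exactly one line. For $\ell\notin\Dcal$, take the set $V(G)\cap\ell$ if it has at least two elements. For $\ell\in\Dcal$, take a smallest clique partition of $\overline{G'_\ell}$. Together these form a clique partition of $\overline{G'}$ whose cliques have at most $q+1$ vertices.

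Now restore the deleted edges one at a time. A restored edge $xy$ lies in a unique clique $K$. Replace $K$ by $K\setminus\{x\}$ and the pairs $\{x,z\}$ with $z\in K\setminus\{x,y\}$, discarding a singleton if one arises. This uncovers only the pair $xy$ and adds fewer than $q$ cliques.
\end{proof}

\subsection{Splitting the graph}

A \emph{pseudoforest} is a graph in which each component contains at most one cycle. For $d\geq1$, let $\Gcal_d$ be the class of graphs that are the edge-disjoint union of a pseudoforest and a forest whose components have at most $d$ vertices. This class is closed under taking subgraphs, and $\Gcal_1$ is the class of pseudoforests.

The next lemma is a weak form of decomposition theorems of Grout and Moore~\cite{GroutMoore2020} and of Mies, Moore and Smith-Roberge~\cite{MiesEtAl2023}. We include a short proof by a standard rounding argument; compare~\cite{LenstraEtAl1990}.

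\begin{lemma}\label{lem:decomposition}
If $0<\varepsilon\leq2$ and $\mad(G)\leq4-\varepsilon$, then $G\in\Gcal_d$ for $d=\lfloor4/\varepsilon\rfloor$.
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/2$. Every vertex set $S$ spans at most $(2-\eta)\card S$ edges. By the max-flow min-cut theorem, each edge can therefore divide one unit of weight between its ends so that no vertex receives more than $2-\eta$.

Call an edge \emph{shared} if it gives positive weight to both ends, and choose a distribution with as few shared edges as possible. If the shared edges contained a cycle, we could shift weight around it, keeping all vertex totals fixed, until one edge ceased to be shared. Hence the shared edges form a forest $T$.

Assign each unshared edge to the end that receives its weight. No vertex is assigned two edges. Call a vertex \emph{light} if it is assigned none. Root each component of $T$, and assign to each light non-root vertex the edge to its parent. Every vertex is still assigned at most one edge, so the assigned edges form a pseudoforest.

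The unassigned edges form a subforest of $T$. Let $S$ be the vertex set of one of its components. Only the vertex of $S$ closest to the root can be light. A vertex that is not light receives at most $1-\eta$ from shared edges, and the $\card S-1$ edges of the component give all their weight to $S$. Therefore
\[
  \card S-1\leq(1-\eta)\card S+1,
\]
that is, $\card S\leq2/\eta=4/\varepsilon$.
\end{proof}

We next cut a pseudoforest into pieces small enough to fit on a line.

\begin{lemma}\label{lem:pieces}
Let $F$ be a pseudoforest on $m\geq1$ vertices, and let $s$ be a positive integer. There are sets $W_1,\dots,W_t$ with union $V(F)$ and $t\leq2m/s+1$ such that
\begin{enumerate}
  \item[\textup{(i)}] $\card{W_i}\leq2s$ for every $i$;
  \item[\textup{(ii)}] $W_i$ meets $W_1\cup\dots\cup W_{i-1}$ in at most one vertex;
  \item[\textup{(iii)}] all but at most $t$ edges of $F$ have both ends in some $W_i$.
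\end{enumerate}
\end{lemma}

\begin{proof}
Group the components with at most $s$ vertices greedily into sets of at most $2s$ vertices, so that all but one of these sets have at least $s$ vertices.

Now consider a component with $m'>s$ vertices. Choose a rooted spanning tree; it omits at most one edge. While the tree has at least $s$ edges, take a deepest vertex $v$ with at least $s$ edges below it. Each branch at $v$, consisting of the edge to a child and all edges below that child, has at most $s$ edges. Some union of branches therefore has between $s$ and $2s-1$ edges. Record its vertex set as a piece, and delete it from the tree, keeping $v$. When fewer than $s$ edges remain, record the remaining vertex set as the last piece.

This gives at most $(m'-1)/s+1\leq2m'/s$ pieces. Listed in reverse order, they satisfy (ii). Summing over components gives the bound on $t$. Each component that loses an edge has a piece of its own, which gives (iii).
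\end{proof}

\subsection{Placing the vertices}

Let $\ell$ and $\ell'$ be distinct lines, and let $c$ be a point on neither. The \emph{perspectivity} with centre $c$ is the bijection $\ell\to\ell'$ sending $x$ to the point where the line $cx$ meets $\ell'$. It determines its centre, because the lines joining points of $\ell\setminus\ell'$ to their images meet in $c$. A composition of perspectivities is a \emph{projectivity}. In $\PG(2,q)$ a projectivity is a fractional linear map, so two distinct projectivities between the same lines agree on at most two points.

\begin{proposition}[Placement]\label{prop:placement}
Let $G\in\Gcal_d$ have $n\geq d^2$ vertices and $e\geq1$ edges. Put $s=\lceil\sqrt n\,\rceil$, and let $q\geq6ds$ be prime. Then there are a placement of $G$ in $\PG(2,q)$, distinct lines $\ell_1,\dots,\ell_t$, a set $C$ of $d$ points lying on none of these lines, and a spanning subgraph $G'$ of $G$, with the following properties.
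\begin{enumerate}
  \item[\textup{(P1)}] $t\leq\min\{3s,\;4e/s+1\}$.
  \item[\textup{(P2)}] $G'$ omits at most $dt$ edges of $G$.
  \item[\textup{(P3)}] If $\ell\notin\{\ell_1,\dots,\ell_t\}$, then $G'_\ell$ is a forest. It has no edges unless $d>1$ and $\ell$ meets $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the set of non-isolated vertices, so that $\card X\leq\min\{s^2,2e\}$. Write $G[X]=F\cup H$, where $F$ is a pseudoforest on $X$ and $H$ is a forest on $X$ whose components have at most $d$ vertices. Lemma~\ref{lem:pieces}, applied to $F$, gives sets $W_1,\dots,W_t$, and (P1) holds.

Let $Z$ be the set of vertices lying in more than one $W_i$. By (ii), $\card Z\leq t$. Form $G'$ by deleting the edges of $F$ that lie in no $W_i$ and the edges of $H$ that meet $Z$. At most $t+(d-1)t$ edges are deleted, which is (P2).

We first choose the lines and place $Z$. For $i=1,\dots,t$, at most one vertex of $W_i$ has been placed at an earlier step. Choose a new line $\ell_i$, through that vertex if there is one, and place the other vertices of $W_i\cap Z$ on unused points of $\ell_i$. Both choices are possible because $t\leq q/2$. The chosen lines cover at most $q(q+1)/2$ points, so we can pick a set $C$ of $d$ points outside them.

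Each vertex of $X\setminus Z$ belongs to a unique $W_i$ and will be placed on $\ell_i$. At any stage, call a point of $\ell_i$ \emph{free} if it is unused and lies on no other $\ell_j$. A used point lying only on $\ell_i$ is a vertex of $W_i$. Hence, throughout the construction,
\begin{equation}\label{eq:free}
  \card{\{p\in\ell_i:p\text{ is not free}\}}\leq t+2s\leq5s.
\end{equation}

Let $H'$ be the forest on $X\setminus Z$ formed by the edges of $H$ whose ends lie in different sets $W_i$. We place its components, including the one-vertex components, one after another. List the vertices of a component as $x_1,\dots,x_k$, where $k\leq d$, so that each $x_a$ with $a>1$ has exactly one earlier neighbour. Let $L_a$ be the line on which $x_a$ is to be placed.

Define projectivities $\pi_a\colon L_1\to L_a$ recursively. Let $\pi_1$ be the identity. If $x_b$ is the earlier neighbour of $x_a$, then $L_b\neq L_a$, and we let $\pi_a$ be $\pi_b$ followed by a perspectivity $L_b\to L_a$ with centre in $C$. The $d$ centres give $d$ different maps. Since $a-1<d$, we can choose the centre so that $\pi_a$ differs from $\pi_1,\dots,\pi_{a-1}$.

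We claim that for some $p\in L_1$ the points $\pi_1(p),\dots,\pi_k(p)$ are free and distinct. By \eqref{eq:free}, at most $5ds$ choices of $p$ produce a point that is not free. Free points on different lines are distinct. For each pair $a\neq a'$ with $L_a=L_{a'}$, at most two choices give $\pi_a(p)=\pi_{a'}(p)$. As $s\geq d$, the number of excluded choices is at most
\[
  5ds+d(d-1)<q+1.
\]
This proves the claim. Place $x_a$ at $\pi_a(p)$. Every edge of the component then lies on a line through a point of $C$.

After all of $X$ has been placed, put the isolated vertices on unused points; there are enough because $q^2\geq n$. Each edge of $G'$ either has both ends in some $W_i$, and so lies on $\ell_i$, or belongs to $H'$. Since $H'$ is a forest, and has no edges when $d=1$, property (P3) follows.
\end{proof}

\begin{remark}\label{rem:four}
Placements of this kind cannot handle all graphs of a fixed average degree greater than four. Fix $\alpha>2$. There are $n^{(\alpha+o(1))n}$ labelled graphs with $n$ vertices and $\lfloor\alpha n\rfloor$ edges. If $q\leq n^{1/2+o(1)}$, a placement together with a set of $n^{1/2+o(1)}$ lines can be chosen in at most $n^{(1+o(1))n}$ ways. These lines contain at most $n^{3/2+o(1)}$ pairs, from which the edges can be chosen in at most $n^{(\alpha/2+o(1))n}$ ways. Since $1+\alpha/2<\alpha$, almost none of the graphs arise. This limits the method and gives no lower bound on $\cp(\overline G)$.
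\end{remark}

\section{Iteration of the construction}\label{sec:iteration}

Put $\Lambda(n)=\log\log\max\{n,4\}$. This function is nondecreasing, and
\begin{equation}\label{eq:Lambda}
  \Lambda(n^{2/3})=\Lambda(n)-\log\tfrac32\leq\Lambda(n)-\tfrac12
  \qquad(n\geq8).
\end{equation}

\begin{proposition}\label{prop:iteration}
For every $d\geq1$ there are constants $A_d$ and $B_d$ such that every $G\in\Gcal_d$ with $n$ vertices and $e$ edges satisfies
\begin{equation}\label{eq:induction}
  \cp(\overline G)\leq A_d\,n+B_d\,e\,\Lambda(n).
\end{equation}
\end{proposition}

\begin{proof}
We run the argument first for $d=1$ and then for $d>1$. Put $(A',B')=(0,0)$ in the first case and $(A',B')=(A_1,B_1)$ in the second. Set
\[
  n_0=(26d)^6,\qquad \kappa=(26d)^2(2+dA'),
\]
\[
  A_d=\max\{n_0,2\kappa\},\qquad B_d=\max\{B',104\,dA_d\}.
\]

We use induction on $n$. If $n<n_0$, then $\cp(\overline G)\leq n^2\leq A_dn$. If $e=0$, at most one clique is needed. Assume therefore that $n\geq n_0$ and $e\geq1$. Put $s=\lceil\sqrt n\,\rceil$, and use Bertrand's postulate to choose a prime $q$ with $6ds\leq q\leq12ds$. Then
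\begin{equation}\label{eq:q-size}
  q+1\leq13ds\leq26d\sqrt n\leq n^{2/3}\leq n/2.
\end{equation}

Apply Proposition~\ref{prop:placement}. Let $\Dcal$ consist of $\ell_1,\dots,\ell_t$ and, when $d>1$, the at most $d(q+1)$ lines meeting $C$. By (P3), this set satisfies the hypothesis of Lemma~\ref{lem:replacement}. By (P1) and (P2), the terms preceding the sum in that lemma total at most
\[
  q^2+q+1+3dsq\leq2(q+1)^2.
\]

Each $G'_{\ell_i}$ belongs to $\Gcal_d$ and has at most $q+1<n$ vertices, so the induction hypothesis applies to it. For every other line $\ell\in\Dcal$, the graph $G'_\ell$ is a forest, and the case $d=1$ applies. No edge lies on two lines, so these graphs have at most $e$ edges in total. Using \eqref{eq:Lambda}, \eqref{eq:q-size} and $B'\leq B_d$, we obtain
\[
  \cp(\overline G)\leq(2+dA')(q+1)^2+A_d\,t(q+1)+B_d\,e\left(\Lambda(n)-\tfrac12\right).
\]

The first term is at most $\kappa n$. For the second, (P1) and \eqref{eq:q-size} give
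\[
  t(q+1)\leq\frac{4e}{s}\cdot13ds+\frac n2=52de+\frac n2.
\]
Consequently,
\[
  \cp(\overline G)\leq\left(\kappa+\frac{A_d}2\right)n
  +\left(52dA_d-\frac{B_d}2\right)e+B_d\,e\,\Lambda(n),
\]
and \eqref{eq:induction} follows from the choice of the constants.
\end{proof}

In Theorem~\ref{thm:main} we may assume $\varepsilon\leq2$. Lemma~\ref{lem:decomposition} then puts $G$ in $\Gcal_d$ with $d=\lfloor4/\varepsilon\rfloor$, and Proposition~\ref{prop:iteration} proves the theorem with $C_\varepsilon=\max\{A_d,B_d\}$.

\section{Translation-invariant partitions}\label{sec:invariant}

Let $V=\F_2^N$ with $N\geq2$, and fix a translation-invariant clique partition of $\overline M$. If one of its cliques $K$ contains distinct vertices $x$ and $y$, then translation by $x+y$ fixes the edge $xy$ and hence fixes $K$. It follows that $K$ is a coset of a subspace.

The cliques through $0$, together with $\{0,u\}$, are therefore nonzero subspaces $U_1,\dots,U_m$ such that every nonzero vector lies in exactly one of them. Put
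\[
  d_i=\dim U_i,\qquad \sigma=\sum_{i=1}^m2^{-d_i}.
\]
Counting cosets shows that the partition has exactly
\begin{equation}\label{eq:count}
  n\left(\sigma-\tfrac12\right)
\end{equation}
cliques. Let $1=e_1<\dots<e_r$ be the distinct values of the $d_i$. We have $e_r<N$, and we put $e_{r+1}=N$.

Estimates of the following kind are known from the work of Heden~\cite{Heden2009} and of Heden, Lehmann, N\u{a}stase and Sissokho~\cite{HedenEtAl2013} on tails of vector space partitions. We prove the form that we use.

\begin{lemma}\label{lem:tail}
For $1\leq j\leq r$, more than $2^{e_j}$ of the subspaces $U_i$ have dimension at most $e_j$. Moreover,
\[
  e_{j+1}\leq2e_j+\log\sigma.
\]
\end{lemma}

\begin{proof}
Let $\chi\colon V\to\F_2$ be a uniformly random linear functional, and put
\[
  Y_i=\sum_{x\in U_i}(-1)^{\chi(x)}.
\]
Then $Y_i=2^{d_i}$ if $\chi$ vanishes on $U_i$, and $Y_i=0$ otherwise. Each $Y_i$ has mean one. The $Y_i$ are pairwise independent, since the subspaces meet pairwise in $0$. Summing over the nonzero vectors gives
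\[
  \sum_{i=1}^m(Y_i-1)=\sum_{x\neq0}(-1)^{\chi(x)}\equiv-1\pmod{2^N}.
\]

Write $e=e_j$ and $Q=2^{e_{j+1}}$, so that $Q\geq2^{e+1}$. Number the subspaces so that $U_1,\dots,U_k$ are those of dimension at most $e$, and $d_1=e$. Put $Y=Y_2+\dots+Y_k$. Every $Y_i$ with $i>k$ is divisible by $Q$, and hence
\[
  Y_1+Y\equiv m-1\pmod Q.
\]
Thus $Y$ has a constant residue modulo $Q$ on each of the events $Y_1=0$ and $Y_1=2^e$, and the two residues differ by $2^e$. By pairwise independence, $Y$ has conditional mean $k-1$ on both events.

Taken in $[0,Q)$, one of the two residues is at least $2^e$. Since $Y\geq0$, this gives $k-1\geq2^e$.

The two conditional means are equal while the residues differ, so $Y$ is nonconstant on one of the events. It therefore takes a value of at least $Q$, and
\[
  Q\leq\sum_{i\leq k}2^{d_i}\leq4^e\sum_{i\leq k}2^{-d_i}\leq4^e\sigma.
\]
Taking logarithms completes the proof.
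\end{proof}

We now prove the lower bound in Theorem~\ref{thm:invariant}. Put
\[
  R=1+\log N,\qquad w=\lceil2\log R\rceil.
\]
If $\sigma>R$, the bound follows from \eqref{eq:count}, so suppose $\sigma\leq R$.

Let $e$ be one of $e_1,\dots,e_r$. At most $\sigma2^{e-w}\leq2^e/R$ of the subspaces have dimension at most $e-w$. By Lemma~\ref{lem:tail}, at least $2^e(1-1/R)$ of them have dimension in $(e-w,e]$. Hence
\begin{equation}\label{eq:window}
  \sum_{i:\;e-w<d_i\leq e}2^{-d_i}\geq1-\frac1R.
\end{equation}

Put $f_1=1$. As long as $f_a+w\leq N$, let $f_{a+1}$ be the least of $e_1,\dots,e_{r+1}$ that is at least $f_a+w$. Its predecessor in that list is smaller than $f_a+w$. Since $\log\sigma\leq w$, Lemma~\ref{lem:tail} gives $f_{a+1}\leq2f_a+3w$, and so
\[
  f_a+3w\leq2^{a-1}(1+3w).
\]
By induction, whenever $2^{a-1}(1+3w)\leq N$, the number $f_a$ is defined and is one of $e_1,\dots,e_r$. The intervals $(f_a-w,f_a]$ are pairwise disjoint. Summing \eqref{eq:window} over them yields
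\[
  \sigma\geq\left(1-\frac1R\right)\log\frac N{1+3w}=(1-o(1))\log N.
\]
As $\log N=\log\log n$, the lower bound follows from \eqref{eq:count}.

Finally, let $N$ be a power of two. Regard $V$ as a two-dimensional space over the field of order $2^{N/2}$. Its $2^{N/2}+1$ one-dimensional subspaces partition the nonzero vectors. Take all cosets of the $2^{N/2}$ subspaces that do not contain $u$; these are $n$ cliques. Repeat inside the subspace containing $u$, always taking cosets in the whole of $V$, until only $\{0,u\}$ remains. There are $\log N$ stages, and each contributes exactly $n$ cliques. This proves Theorem~\ref{thm:invariant}.

For fixed $0<\varepsilon\leq2$, let $c_\varepsilon(n)$ be the largest value of $\cp(\overline G)$ over $n$-vertex graphs with $\mad(G)\leq4-\varepsilon$. Theorem~\ref{thm:main} and the lower bound of~\cite{GregoryEtAl1986} give
\[
  n\leq c_\varepsilon(n)=O_\varepsilon(n\log\log n)
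  \qquad(n\geq8\text{ even}).
\]
The true order of $c_\varepsilon(n)$ remains open, as does the existence of a nearly linear bound for all graphs of maximum degree four.

\end{document}
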